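\documentclass[10pt,a4paper]{article}
\usepackage{cite,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\hh}{\mathrm{h}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of global stability estimates for\\
monochromatic inverse acoustic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The near-field and far-field stability estimates of [M.I.~Isaev, R.G.~Novikov,
SIAM J. Math. Anal., 45(3), 2013, 1495--1504] are proved here by an elementary
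argument. It uses a single pair of solutions, built from absolutely convergent
Fourier series and tuned to the largest Fourier mode of the difference of the
two media. The argument also raises the logarithmic exponent from $(m-3)/3$ to
$m-3$, up to an iterated logarithm in the far-field case.
\end{abstract}

\section{Introduction}

Acoustic waves of frequency $\omega>0$ in a medium with refractive index $n$ obey
\begin{equation}\label{eq}
 \Delta\psi+\omega^2n(x)\psi=0,\qquad x\in\R^3 .
\end{equation}
Throughout, $m>3$, $r_1>0$ and $C_n>0$ are fixed, and
\begin{equation}\label{adm}
 \|1-n\|_{\mathbb{W}^{m,1}(\R^3)}\le C_n,\qquad \im n\ge0,\qquad
 \operatorname{supp}(1-n)\subset B_{r_1}.
\end{equation}
Here $B_r$ is the open ball of radius $r$ about the origin, and
$\mathbb{W}^{m,1}$ consists of the functions with integrable derivatives up to
order $m$.

Two kinds of data are attached to \eqref{eq}. The first is the outgoing Green
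function $G^+(x,y)$, that is, the solution of
\begin{equation}
 (\Delta_x+\omega^2n(x))G^+(x,y)=\delta(x-y)
\end{equation}
which satisfies the Sommerfeld radiation condition in $x$.

\begin{Problem}
Recover $n$ from the values of $G^+$ on $\partial B_r\times\partial B_r$, where
$r>r_1$.
\end{Problem}

The second is the scattering amplitude $f$. It is defined on
$\mathcal{M}_\omega=\{(k,l)\in\R^3\times\R^3:|k|=|l|=\omega\}$ by the solutions
of \eqref{eq} of the form
\begin{equation}
 \psi^+(x,k)=e^{ikx}-2\pi^2\frac{e^{i\omega|x|}}{|x|}
 f\Big(k,\omega\frac{x}{|x|}\Big)+o\Big(\frac1{|x|}\Big),\qquad|x|\to\infty .
\end{equation}

\begin{Problem}
Recover $n$ from the values of $f$ on $\mathcal{M}_\omega$.
\end{Problem}

Uniqueness for these problems goes back to \cite{Novikov1988}. For logarithmic
stability see \cite{Stefanov1990}, \cite{Ramm}, \cite{HH2001}, \cite{IN2013},
\cite{Isaev}, \cite{HW2015}, \cite{WL}. We prove the two theorems below, in
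which the right-hand sides are read as $0$ if the data coincide.

\begin{Theorem}\label{T1}
Let $n_1,n_2$ satisfy \eqref{adm}, let $r>r_1$, and put
$\delta_G=\|G_1^+-G_2^+\|_{\LL^2(\partial B_r\times\partial B_r)}$. Then
\begin{equation}\label{est1}
 \|n_1-n_2\|_{\LL^\infty(\R^3)}\le C\big(\ln(3+\delta_G^{-1})\big)^{-s},
 \qquad s=m-3,
\end{equation}
where $C=C(m,\omega,r_1,r,C_n)$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $n_1,n_2$ satisfy \eqref{adm}, and put
$\delta_f=\|f_1-f_2\|_{\LL^2(\mathcal{M}_\omega)}$. Then
\begin{equation}\label{est2}
 \|n_1-n_2\|_{\LL^\infty(\R^3)}\le
 C\left(\frac{\ln(3+\delta_f^{-1})}{\ln\ln(3+\delta_f^{-1})}\right)^{-s},
 \qquad s=m-3,
\end{equation}
where $C=C(m,\omega,r_1,C_n)$.
\end{Theorem}

\begin{Remark}
Under the same hypotheses, Theorems 1.1 and 1.2 of Isaev and Novikov
\cite{IN2013} give the bounds $C(\ln(3+\delta_G^{-1}))^{-(m-3)/3}$ and
$C_\epsilon(\ln(3+\delta_f^{-1}))^{-(m-3)/3+\epsilon}$. Both follow from
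\eqref{est1}, \eqref{est2}, because $t^{1/3}\le t$ and $t^{1/3}\le t/\ln t$ for
$t>1$.
\end{Remark}

The exponent $m-3$ was obtained in \cite{Novikov2011} for the
Gel'fand--Calder\'on problem. For scattering data it was suggested in
\cite{IN2013}, \cite{Isaev}, and we know of no earlier proof. The quotient of
logarithms in \eqref{est2} occurs already in \cite{Ramm}, in an estimate for the
Fourier transform of the potential on a fixed ball.

The proof in \cite{IN2013} rests on weighted and pointwise estimates for the
Faddeev functions and on two lemmas of \cite{HH2001}, one of which converts
far-field data into near-field data. We assume none of these. The argument
closest to ours is that of Wang and Liao \cite[Section 3]{WL}, who find the
optimal near-field exponent for real potentials in $\LL^2$-based Sobolev spaces.
By Sobolev embedding, their result gives \eqref{est1} for real $n$ and any
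$s<m-7/2$. They construct a pair of solutions for each low Fourier mode, estimate
the remainders in the algebra $H^2$, and sum the errors over the modes by a
separate lemma. Remainders are absorbed in related ways in \cite{NUW2013}
(in negative Sobolev norms) and in \cite{LST} (in the maximum of the low Fourier
coefficients, with the loss of a power of the cut-off).

Our proof has three ingredients:
\begin{enumerate}
\item Exponentially growing solutions \cite{Faddeev1965}, \cite{SU1987}, obtained
on the shifted lattice of H\"ahner \cite{Hahner1996}, as they are in \cite{WL}.
We measure the remainder by the sum of the moduli of its Fourier coefficients
(Lemma \ref{L1}).
\item The observation that such a remainder cannot cancel the \emph{largest}
Fourier mode of $n_1-n_2$ (Lemma \ref{L2}). This is the main simplification. One
pair of solutions suffices, no errors have to be summed over the modes, and the
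growth rate of the solutions is chosen without reference to the data.
\item An identity of the type used in \cite{Alessandrini1988}, and one expansion
in spherical waves which serves for both kinds of data (Lemma \ref{L4}). The
near-field half of that lemma is a variant of \cite[Lemma 3.2]{HH2001}. For
truncated spherical expansions in the far-field problem compare
\cite{Stefanov1990}, \cite{Ramm}, \cite{HH2001}.
\end{enumerate}
Beyond basic analysis, we quote only the solvability of the direct problem and
classical formulas for spherical waves. They are stated in Subsection 3.1.

\section{Faddeev-type solutions}

In Theorem \ref{T2} put $r=2r_1$. Replacing $n(x)$, $\omega$ by $n(rx)$,
$r\omega$ multiplies $\delta_G$, $\delta_f$ by constants, which affects only $C$
in \eqref{est1}, \eqref{est2}. So from now on $r_1<r=1$, and $B=B_{r_1}$.

With $v=\omega^2(1-n)$, equation \eqref{eq} becomes
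\begin{equation}\label{schr}
 (\Delta+\omega^2)\psi=v\psi ,
\end{equation}
which we understand in the sense of distributions. Let
$\hat v(p)=(2\pi)^{-3}\int e^{ipx}v(x)\,dx$. By \eqref{adm} and integration by
parts,
\begin{equation}\label{class}
 |\hat v(p)|\le N(1+|p|)^{-m}\ \text{ on }\R^3,\qquad \im v\le0,\qquad
 v=0\ \text{ outside }B,
\end{equation}
with a constant $N\ge1$ independent of $n$. In particular $\hat v$ is integrable,
so $v$ may be taken continuous. Let $\cV$ be the set of all continuous functions
satisfying \eqref{class}. From here on we use only that $v_1,v_2\in\cV$.
Constants denoted by $C$ may change from line to line and depend only on
$m,\omega,r_1,N$. We also put
\[
 M=N\sum_{\xi\in\frac12\Z^3}(1+|\xi|)^{-m},\qquad 1\le M<\infty .
\]

Let $\cA$ be the algebra of absolutely convergent series
\[
 w(x)=\sum_\xi c_\xi e^{i\xi x},\qquad \|w\|_\cA=\sum_\xi|c_\xi|<\infty,
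\]
with countably many frequencies $\xi\in\R^3$. Clearly $|w(x)|\le\|w\|_\cA$ and
$\|w_1w_2\|_\cA\le\|w_1\|_\cA\|w_2\|_\cA$.

\begin{Lemma}\label{L1}
Let $v\in\cV$ and $k\in\mathbb{C}^3$, with $k\cdot k=\omega^2$ and
$|\im k|=\rho\ge6M$. Then \eqref{schr} has a solution in $B_3$ of the form
$\psi=e^{ikx}(1+w)$ with $\|w\|_\cA\le1/5$.
\end{Lemma}

\begin{proof}
Since $\cV$ and $\cA$ are rotation invariant, we may assume that
$\im k=(\rho,0,0)$. Let $\Gamma=\Z^3+(\frac12,0,0)$. The exponentials
$e^{i\xi x}$ with $\xi\in\Z^3$ form an orthogonal basis on the cube
$(-\pi,\pi)^3\supset B_3$, and so do those with $\xi\in\Gamma$. Hence both series
\[
 V=\sum_{\xi\in\Z^3}\hat v(-\xi)e^{i\xi x},\qquad
 V'=\sum_{\xi\in\Gamma}\hat v(-\xi)e^{i\xi x}
\]
equal $v$ on this cube. By \eqref{class}, $\|V\|_\cA,\|V'\|_\cA\le M$.

Let $\cA_\Gamma\cong\ell^1(\Gamma)$ consist of the series with frequencies in
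$\Gamma$. It contains $V'$ and is preserved by multiplication by $V$. Taking
imaginary parts, we see that
\[
 |\xi^2+2k\xi|\ge2\rho|\xi_1|\ge\rho,\qquad\xi\in\Gamma .
\]
So the operator $g:e^{i\xi x}\mapsto-(\xi^2+2k\xi)^{-1}e^{i\xi x}$ has norm at
most $1/\rho\le1/(6M)$ on $\cA_\Gamma$, and $w\mapsto g(V'+Vw)$ is a contraction.
Its fixed point satisfies $\|w\|_\cA\le(1+\|w\|_\cA)/6$, that is,
$\|w\|_\cA\le1/5$. A uniformly convergent series can be differentiated termwise
as a distribution, so
\[
 (\Delta+2ik\cdot\nabla)w=V'+Vw=v(1+w)\quad\text{in }B_3 .
\]
This is \eqref{schr} for $\psi=e^{ikx}(1+w)$.
\end{proof}

\begin{Lemma}\label{L2}
Let $v_1,v_2\in\cV$ and $q=v_1-v_2\not\equiv0$. Then there are a number
$\rho\ge2$ and solutions $\psi_j$ of \eqref{schr} in $B_3$ with $v=v_j$, $j=1,2$,
such that $|\psi_j|\le1$ and
\begin{equation}\label{key}
 \|q\|_{\LL^\infty(\R^3)}\le C\rho^{-(m-3)},\qquad
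 \Big|\int_Bq\psi_1\psi_2\,dx\Big|\ge e^{-7\rho}.
\end{equation}
\end{Lemma}

\begin{proof}
The function $|\hat q|$ is continuous and tends to $0$ at infinity, so it attains
its maximum $A>0$ at some $p\in\R^3$. Define $\rho>0$ by
\begin{equation}\label{rho}
 A=2N(6mM/\rho)^m .
\end{equation}
Since $A\le2N(1+|p|)^{-m}$, we have $\rho\ge6M(1+|p|)$. Also
$A\ge(m/\rho)^m\ge e^{-\rho}$. Fourier inversion gives the first inequality in
\eqref{key}:
\[
 \|q\|_{\LL^\infty}\le\int_{|\xi|\le\rho}A\,d\xi
 +\int_{|\xi|>\rho}2N|\xi|^{-m}d\xi\le C\rho^{3-m}.
\]

Choose orthonormal $\eta,\gamma\in\R^3$ orthogonal to $p$, and set
\[
 k_{1,2}=\frac p2\pm\Big(\sqrt{\omega^2+\rho^2-p^2/4}\;\eta+i\rho\gamma\Big).
\]
Then $k_j\cdot k_j=\omega^2$, $|\im k_j|=\rho$ and $k_1+k_2=p$. Take $w_j$ from
Lemma \ref{L1} for $v_j,k_j$. The solutions
$\psi_j=\frac12e^{-3\rho}e^{ik_jx}(1+w_j)$ satisfy $|\psi_j|\le1$ in $B_3$, and
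\[
 (1+w_1)(1+w_2)=1+\sum_\xi c_\xi e^{i\xi x},\qquad
 \sum_\xi|c_\xi|\le\frac15+\frac15+\frac1{25}<\frac12 .
\]
Since $|\hat q(p+\xi)|\le|\hat q(p)|=A$ for every $\xi$,
\[
 \Big|\int_Bq\psi_1\psi_2\,dx\Big|
 =2\pi^3e^{-6\rho}\Big|\hat q(p)+\sum_\xi c_\xi\,\hat q(p+\xi)\Big|
 \ge\pi^3e^{-6\rho}A\ge e^{-7\rho}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

{\it 3.1. Preliminaries.}
It remains to bound the integral in \eqref{key} by the data. Let
\[
 G_0(x)=-\frac{e^{i\omega|x|}}{4\pi|x|},\qquad
 Ku(x)=\int_BG_0(x-y)u(y)\,dy,\qquad
 \langle u_1,u_2\rangle=\int_Bu_1u_2\,dx .
\]
The pairing is bilinear, and $K$ is symmetric with respect to it. Superpositions
of point sources and of plane waves define bounded operators
$S,H:\LL^2(\Sph)\to\LL^2(B)$, where $\Sph=\partial B_1$:
\[
 S\varphi(x)=\int_{\Sph}G_0(x-\theta)\varphi(\theta)\,d\theta,\qquad
 H\varphi(x)=\int_{\Sph}e^{i\omega\theta x}\varphi(\theta)\,d\theta .
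\]
A norm without a subscript is that of $\LL^2(\Sph)$. We need two groups of
textbook facts.

\begin{itemize}
\item {\it The direct problem} \cite[Chapter 8]{CK}. If $v$ is continuous,
vanishes outside $B$ and has $\im v\le0$, then $I-Kv$ is invertible on
$\LL^2(B)$. (This follows from the Fredholm alternative, Rellich's lemma and
unique continuation; the sign of $\operatorname{Re}n$ plays no role.) The
functions $\psi^+(\cdot,k)$ and $G^+(\cdot,y)$, $y\in\Sph$, solve the
Lippmann--Schwinger equation $\psi=u+Kv\psi$ with $u=e^{ik\cdot}$ and
$u=G_0(\cdot-y)$, respectively. Thus, with $T=v(I-Kv)^{-1}$,
\begin{equation}\label{data}
\begin{aligned}
 G^+(x,y)-G_0(x-y)&=\langle TG_0(\cdot-y),G_0(\cdot-x)\rangle,&&x,y\in\Sph,\\
 (2\pi)^3f(k,l)&=\langle Te^{ik\cdot},e^{-il\cdot}\rangle,
 &&(k,l)\in\mathcal{M}_\omega .
\end{aligned}
\end{equation}

\item {\it Spherical waves} \cite[Sections 2.3, 2.4]{CK}. Let $\jj_\nu$ and
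$\hh_\nu$ be the spherical Bessel and Hankel functions of the first kind. By
separation of variables, a solution $u\in\LL^2(B_3)$ of $(\Delta+\omega^2)u=0$ is
an orthogonal sum in $\LL^2(B_3)$,
\begin{equation}\label{series}
 u=\sum_{\nu\ge0}U_\nu,\qquad U_\nu(x)=\jj_\nu(\omega|x|)\,Y_\nu(x/|x|),
\end{equation}
where $Y_\nu$ is a spherical harmonic of degree $\nu$ (not normalized). The
addition theorem and the Funk--Hecke formula state that
\begin{equation}\label{diag}
 SY_\nu=-i\omega\hh_\nu(\omega)\,U_\nu,\qquad HY_\nu=4\pi i^\nu U_\nu
 \qquad\text{in }B .
\end{equation}
Moreover, $\hh_\nu(\omega)\ne0$ for all $\nu$. With
$a_\nu=\omega^\nu/(2\nu+1)!!$ we have, as $\nu\to\infty$ and uniformly in
$0\le t\le3$,
\begin{equation}\label{asym}
 \jj_\nu(\omega t)=a_\nu t^\nu(1+o(1)),\qquad
 |\omega\hh_\nu(\omega)|^{-1}=(2\nu+1)a_\nu(1+o(1)).
\end{equation}
\end{itemize}

\begin{Lemma}\label{L3}
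Let $(\Delta+\omega^2)u=0$ in $B_3$ and $\|u\|_{\LL^2(B_3)}\le1$. Then:
\begin{itemize}
\item[\rm(a)] $u=S\varphi$ in $B$ for some $\varphi$ with $\|\varphi\|\le C$;
\item[\rm(b)] for every real $L\ge2$ there is $\varphi$ with
$\|\varphi\|\le L^{CL}$ and $\|u-H\varphi\|_{\LL^2(B)}\le Ce^{-L}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Expand $u$ as in \eqref{series}. By orthogonality,
\[
 \|Y_\nu\|^2\int_0^3\jj_\nu(\omega t)^2\,t^2dt\le1 .
\]
The integral is positive for every $\nu$, and by \eqref{asym} it is asymptotic to
$a_\nu^2\,3^{2\nu+3}/(2\nu+3)$. As $3>e$, it follows that
\begin{equation}\label{coef}
 a_\nu\|Y_\nu\|\le Ce^{-\nu},\qquad\nu\ge0 .
\end{equation}

For (a), take $\varphi=\sum_\nu Y_\nu/(-i\omega\hh_\nu(\omega))$. By \eqref{asym}
and \eqref{coef}, $\|\varphi\|\le C\sum_\nu(2\nu+1)e^{-\nu}\le C$. By
\eqref{diag}, $S\varphi=u$.

For (b), take $\varphi=\sum_{\nu<L}Y_\nu/(4\pi i^\nu)$. Since
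$1/a_\nu\le((2\nu+1)/\omega)^\nu$, estimate \eqref{coef} gives
$\|\varphi\|\le L^{CL}$. Finally, $u-H\varphi=\sum_{\nu\ge L}U_\nu$ by
\eqref{diag}, and $\|U_\nu\|_{\LL^2(B)}\le Ca_\nu\|Y_\nu\|\le Ce^{-\nu}$ by
\eqref{asym} and \eqref{coef}.
\end{proof}

\begin{Lemma}\label{L4}
Let $v_1,v_2\in\cV$ and $q=v_1-v_2$. Let $\psi_j$ solve \eqref{schr} in $B_3$
with $v=v_j$, and let $|\psi_j|\le1$, $j=1,2$. Then, with
$C_1=C_1(m,\omega,r_1,N)\ge1$,
\begin{align}
 \Big|\int_Bq\psi_1\psi_2\,dx\Big|&\le C_1\delta_G,\label{near}\\
 \Big|\int_Bq\psi_1\psi_2\,dx\Big|&\le L^{C_1L}\delta_f+C_1e^{-L}
 \qquad\text{for all }L\ge2 .\label{far}
\end{align}
\end{Lemma}

\begin{proof}
Put $u_j=\psi_j-Kv_j\psi_j$. Then $T_ju_j=v_j\psi_j$ in $B$, and the symmetry of
$K$ gives
\[
 \langle T_1u_1,u_2\rangle-\langle u_1,T_2u_2\rangle
 =\langle v_1\psi_1,\psi_2\rangle-\langle\psi_1,v_2\psi_2\rangle .
\]
This computation is valid for arbitrary $\psi_1,\psi_2\in\LL^2(B)$. Applied with
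two equal potentials, it shows that each $T_j$ is symmetric. Therefore
\begin{equation}\label{ident}
 \int_Bq\psi_1\psi_2\,dx=Q(u_1,u_2),\qquad\text{where}\quad
 Q(u,u')=\langle(T_1-T_2)u,u'\rangle .
\end{equation}
By \eqref{data} and the Cauchy--Schwarz inequality on $\Sph\times\Sph$,
\begin{equation}\label{CS}
\begin{aligned}
 |Q(S\varphi_1,S\varphi_2)|&\le\delta_G\|\varphi_1\|\|\varphi_2\|,\\
 |Q(H\varphi_1,H\varphi_2)|&\le C\delta_f\|\varphi_1\|\|\varphi_2\| .
\end{aligned}
\end{equation}
In $B_3$ we have $(\Delta+\omega^2)u_j=0$ and $|u_j|\le C$. So Lemma \ref{L3}
applies to $u_j$ after division by a constant. Part (a), together with
\eqref{ident} and \eqref{CS}, proves \eqref{near}.

For \eqref{far} we need a bound on $T$ that is uniform over $\cV$. By
\eqref{class} and Fourier inversion, $\cV$ is bounded and equicontinuous. It is
also closed under uniform limits, hence compact in $C(\overline B)$. The map
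$v\mapsto v(I-Kv)^{-1}$ is continuous in operator norm on $\cV$, and so it is
bounded. Thus $Q$ has norm at most $C$ as a form on $\LL^2(B)$. With $\varphi_j$
from part (b), write
\[
 Q(u_1,u_2)=Q(H\varphi_1,H\varphi_2)+Q(u_1-H\varphi_1,u_2)
 +Q(H\varphi_1,u_2-H\varphi_2).
\]
The first term has modulus at most $L^{CL}\delta_f$, by \eqref{CS}. The other two
have modulus at most $Ce^{-L}$, since $u_2$ and $H\varphi_1$ have norm at most
$C$ in $\LL^2(B)$.
\end{proof}

\noindent{\it 3.2. Proof of Theorem \ref{T1}.}
We may assume that $q=\omega^2(n_2-n_1)\not\equiv0$. Take $\rho,\psi_1,\psi_2$
from Lemma \ref{L2}. By \eqref{key} and \eqref{near},
$e^{-7\rho}\le C_1\delta_G$. Hence $\delta_G>0$ and
\[
 \ln(3+\delta_G^{-1})\le C\rho .
\]
Inserting this into $\|q\|_{\LL^\infty}\le C\rho^{-(m-3)}$ gives \eqref{est1}.
\qed

\medskip
\noindent{\it 3.3. Proof of Theorem \ref{T2}.}
Take $\rho,\psi_1,\psi_2$ in the same way, and let $L=7\rho+\ln(2C_1)$. By
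\eqref{key} and \eqref{far}, $\frac12e^{-7\rho}\le L^{C_1L}\delta_f$. Hence
$\delta_f>0$ and
\[
 t:=\ln(3+\delta_f^{-1})\le C\rho\ln\rho .
\]
If $\rho\le t$, this yields $t/\ln t\le C\rho$. If $\rho>t$, the same bound holds
because $\ln t\ge\ln\ln3>0$. Inserting it into
$\|q\|_{\LL^\infty}\le C\rho^{-(m-3)}$ gives \eqref{est2}. \qed

\begin{thebibliography}{99}

\bibitem{Alessandrini1988} G. Alessandrini, {\it Stable determination of
conductivity by boundary measurements}, Appl. Anal. 27, 1988, 153--172.

\bibitem{CK} D. Colton, R. Kress, {\it Inverse Acoustic and Electromagnetic
Scattering Theory}, 3rd ed., Springer, New York, 2013.

\bibitem{Faddeev1965} L.D. Faddeev, {\it Growing solutions of the Schr\"odinger
equation}, Dokl. Akad. Nauk SSSR 165, 1965, 514--517.

\bibitem{Hahner1996} P. H\"ahner, {\it A periodic Faddeev-type solution
operator}, J. Differential Equations 128, 1996, 300--308.

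\bibitem{HH2001} P. H\"ahner, T. Hohage, {\it New stability estimates for the
inverse acoustic inhomogeneous medium problem and applications}, SIAM J. Math.
Anal. 33(3), 2001, 670--685.

\bibitem{HW2015} T. Hohage, F. Weidling, {\it Verification of a variational
source condition for acoustic inverse medium scattering problems},
arXiv:1503.05763.

\bibitem{Isaev} M.I. Isaev, {\it Energy and regularity dependent stability
estimates for near-field inverse scattering in multidimensions},
arXiv:1211.4154.

\bibitem{IN2013} M.I. Isaev, R.G. Novikov, {\it New global stability estimates
for monochromatic inverse acoustic scattering}, SIAM J. Math. Anal. 45(3), 2013,
1495--1504; arXiv:1210.3821.

\bibitem{LST} T. Liimatainen, M. Salo, W. Trad, {\it Improved stability of low
Fourier modes in inverse problems for potentials}, arXiv:2608.20673.

\bibitem{NUW2013} S. Nagayasu, G. Uhlmann, J.-N. Wang, {\it Increasing stability
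in an inverse problem for the acoustic equation}, Inverse Problems 29, 2013,
025012.

\bibitem{Novikov1988} R.G. Novikov, {\it Multidimensional inverse spectral
problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl.
22, 1988, 263--272.

\bibitem{Novikov2011} R.G. Novikov, {\it New global stability estimates for the
Gel'fand--Calderon inverse problem}, Inverse Problems 27, 2011, 015001;
arXiv:1002.0153.

\bibitem{Ramm} A.G. Ramm, {\it Stability of solutions to inverse scattering
problems with fixed-energy data}, arXiv:math-ph/0008010.

\bibitem{Stefanov1990} P. Stefanov, {\it Stability of the inverse problem in
potential scattering at fixed energy}, Ann. Inst. Fourier 40(4), 1990, 867--884.

\bibitem{SU1987} J. Sylvester, G. Uhlmann, {\it A global uniqueness theorem for
an inverse boundary value problem}, Ann. of Math. 125, 1987, 153--169.

\bibitem{WL} Y. Wang, D. Liao, {\it Optimal logarithmic stability and finite
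measurements in phaseless inverse medium scattering}, arXiv:2612.50551.

\end{thebibliography}

\end{document}
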